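\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\G}{\Gamma}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Homeo}{\operatorname{Homeo}}

\title{An elementary proof of the dichotomy for topological full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scarparo proved that the topological full group of a minimal Cantor action is $C^*$-simple exactly when the alternating full group is non-amenable. We deduce his theorem directly from Kennedy's criterion for $C^*$-simplicity, by counting in finite alternating groups and taking finite convex combinations. The argument applies to every group of homeomorphisms containing the alternating full group.
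\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha$ be a minimal action of a group on the Cantor set $X$. The homeomorphisms of $X$ which agree near each point with an element of the acting group form the \emph{topological full group} $\sF(\alpha)$. Its $3$-cycles generate a normal subgroup $\sA(\alpha)$, the \emph{alternating full group} of Nekrashevych (\cite{Nek19}).

A discrete group is \emph{$C^*$-simple} if its reduced $C^*$-algebra is simple. In \cite{Ken20}, Kennedy characterized these groups by the absence of amenable confined subgroups. Le Boudec and Matte Bon used his work in \cite{LBMB18} to prove $C^*$-simplicity of $\sF(\alpha)$ for free minimal actions of countable non-amenable groups, and Brix and Scarparo weakened freeness to topological freeness in \cite{BS19}.

In \cite[Theorem 3.5]{Sca23}, Scarparo established the equivalence of (i)--(iii) below for all minimal actions of countable groups. We give a simpler proof, which does not need countability and also yields (iv).

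\begin{theorem*}[Theorem \ref{thm:main}]
For a minimal action $\alpha$ of a group on the Cantor set $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\sA(\alpha)$ is not amenable;
\item[(ii)] every subgroup of $\sF(\alpha)$ containing $\sA(\alpha)$ is $C^*$-simple;
\item[(iii)] some subgroup of $\sF(\alpha)$ containing $\sA(\alpha)$ is $C^*$-simple;
\item[(iv)] every subgroup of $\Homeo(X)$ containing $\sA(\alpha)$ is $C^*$-simple.
\end{enumerate}
\end{theorem*}

Besides Kennedy's criterion, the proof in \cite{Sca23} rests on three theorems: Matte Bon's classification of confined subgroups of full groups (\cite[Theorem 6.1]{MB18}), the theorem of Bader, Duchesne and L\'ecureux on amenable invariant random subgroups (\cite{BDL16}), and the simplicity of $\sA(\alpha)$ (\cite{Nek19}). We use none of the three. Apart from Kennedy's criterion, we need only textbook facts, such as the Krein--Milman theorem and the simplicity of finite alternating groups.

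We keep Scarparo's outline: an amenable confined subgroup makes the subgroups supported in proper clopen sets amenable, and an invariant measure then makes $\sA(\alpha)$ amenable. The simplification lies in how these two steps are carried out.

For the first step, Proposition \ref{prop:conf} proves the part of Matte Bon's theorem that we need. His proof depends on a commutator lemma for confined subgroups (see \cite{LBMB18,MB18,LBMB20}). We replace it by a short count in one finite group (Lemma \ref{lem:count}), after which it is enough to look at sets of three points. The quotients of conjugates used in the count come from the proofs of the commutator lemma, and the estimate by centralizers is the classical one for involutions (cf.\ \cite{BF55}). The device of moving disjoint finite sets into prescribed open sets is taken from \cite{MB18}.

For the second step, Proposition \ref{prop:amen} adapts the idea of averaging fixed point sets from \cite{BDL16}. In our setting finite sums suffice, so that no random subgroups, measurability arguments or integrals of convex sets are required.

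\section{Preliminaries}

\subsection*{Confined subgroups}

All groups are discrete. A subgroup $K\leq H$ is \emph{confined} if there are $p_1,\dots,p_n\in H\setminus\{e\}$ such that, for each $g\in H$, at least one of the elements $gp_ig^{-1}$ lies in $K$. For instance, non-trivial normal subgroups are confined. Confined subgroups are called residually normal in \cite{Ken20}.

\begin{theorem}[{\cite[Theorem 1.1]{Ken20}}]\label{thm:ken}
A discrete group is $C^*$-simple if and only if none of its confined subgroups is amenable.
\end{theorem}

Recall that a group is amenable if and only if it has a fixed point whenever it acts by affine homeomorphisms on a non-empty compact convex subset of a Hausdorff locally convex space.

\subsection*{Topological full groups}

From now on, $\alpha$ is a minimal action of a group $\G$ on the Cantor set $X$, and we write $\sF:=\sF(\alpha)$ and $\sA:=\sA(\alpha)$. As $X$ has no isolated points, each orbit meets each non-empty open set in infinitely many points.

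A \emph{$d$-multisection} $(B;g_1,\dots,g_d)$ consists of a non-empty clopen set $B$ and homeomorphisms $g_i\colon B\to g_iB$ onto pairwise disjoint clopen sets, each agreeing near every point with an element of $\G$. It defines a copy of the alternating group $\Alt(d)$ in $\sF$: a permutation $\sigma$ sends $g_ix$ to $g_{\sigma(i)}x$ for $x\in B$, and fixes all other points. By definition, these copies generate $\sA$. The \emph{$3$-cycle} of a $3$-multisection is the element given by $\sigma=(123)$.

For $U\subset X$ open, let $\sA_U$ be the group generated by the $3$-cycles supported in $U$. Then $\sA=\sA_X$, since $\Alt(d)$ is generated by cycles of length three. Also $g\sA_Ug^{-1}=\sA_{gU}$ for $g\in\sF$, so $\sA$ is a non-trivial normal subgroup of $\sF$.

We record three standard facts; for the second, compare \cite[Lemma 3.3]{Sca23}.

\begin{lemma}\label{lem:basic}
Let $U\subset X$ be open.
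\begin{enumerate}
\item[(a)] If $K\leq\Homeo(X)$ and each three-point subset of $U$ has an open neighborhood $W$ with $\sA_W\leq K$, then $\sA_U\leq K$.
\item[(b)] If $g\in\sF$ and $x,gx\in U$, then $g$ agrees near $x$ with an element of $\sA_U$.
\item[(c)] Given pairwise disjoint finite sets $T_1,\dots,T_n\subset X$ and non-empty open sets $U_1,\dots,U_n\subset X$, there is $g\in\sA$ with $gT_i\subset U_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $c$ be the $3$-cycle of $(B;g_1,g_2,g_3)$, supported in $U$. Apply the hypothesis to $\{g_1x,g_2x,g_3x\}$ for each $x\in B$. By compactness, $B$ has a finite clopen partition $(B_j)$ such that the $3$-cycle of each $(B_j;g_1,g_2,g_3)$ lies in $K$. The product of these $3$-cycles is $c$.

(b) Choose $k,l\in\G$ such that $kx$ and $lx$ are distinct points of $U\setminus\{x,gx\}$. For a small clopen neighborhood $B$ of $x$, both $(B;e,k,l)$ and $(B;k,g,l)$ are multisections, and their $3$-cycles $c$ and $c'$ are supported in $U$. On $B$ we have $c'c=g$.

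(c) Move the points one at a time. To move $x$ into $U_i$ while fixing the finite set $S$ of current positions of the other points, choose $\gamma\in\G$ with $\gamma x\in U_i\setminus S$ and apply (b) to $\gamma$ and the open set $X\setminus S$.
\end{proof}

\section{$C^*$-simplicity of full groups}

We first show that amenability of $\sA$ can be tested on proper clopen sets.

\begin{proposition}\label{prop:amen}
If $\sA_V$ is amenable for every clopen set $V\neq X$, then $\sA$ is amenable.
\end{proposition}

\begin{proof}
Fix a non-empty clopen set $V\neq X$ and an $\sA_V$-invariant probability measure $\mu$ on $V$. If $g\in\sF$ and $B$ is a clopen set with $B,gB\subset V$, then Lemma \ref{lem:basic}(b) splits $B$ into finitely many clopen pieces, on each of which $g$ agrees with an element of $\sA_V$. Hence $\mu(gB)=\mu(B)$.

By minimality, any clopen set $B\subset X$ has a finite clopen partition $(B_j)$ with $g_jB_j\subset V$ for some $g_j\in\sF$. Put $\nu(B):=\sum_j\mu(g_jB_j)$. Passing to common refinements, we see from the previous paragraph that this does not depend on the choices. Thus $\nu$ is a finitely additive $\sF$-invariant measure on the clopen sets, and we rescale it so that $\nu(X)=1$. If $B\neq\emptyset$, then $\nu(B)>0$, since finitely many translates of $B$ cover $X$.

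Now let $\sA$ act by affine homeomorphisms on a non-empty compact convex set $C$. We must find a fixed point. By Zorn's lemma, we may assume that $C$ has no proper non-empty closed convex invariant subset. For each non-empty clopen set $B$, let $C_B\subset C$ be the set of fixed points of $\sA_{X\setminus B}$, which is non-empty by hypothesis, and put
\[
D_B:=\nu(B)\,C_B+(1-\nu(B))\,C.
\]
These are compact convex subsets of $C$, and $gD_B=D_{gB}$ for $g\in\sA$.

Any finitely many of them have a common point. Indeed, take a partition of $X$ into non-empty clopen sets $E_1,\dots,E_r$ and points $\xi_j\in C_{E_j}$. If $B$ is a union of some of the $E_j$, then $\xi_j\in C_B$ whenever $E_j\subset B$, and therefore $\sum_{j=1}^r\nu(E_j)\xi_j\in D_B$.

So $\bigcap_BD_B$ is non-empty, closed, convex and invariant, and hence equals $C$. Let $\xi$ be an extreme point of $C$. Since $\xi\in D_B$ and $\nu(B)>0$, we have $\xi\in C_B$ for every $B$. The groups $\sA_{X\setminus B}$ generate $\sA$ by Lemma \ref{lem:basic}(a), so $\sA$ fixes $\xi$.
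\end{proof}

The next lemma takes the place of the commutator lemma. Note that, for $m\geq5$, every proper subgroup of $\Alt(m)$ has index at least $m$, because the action on its cosets is faithful by simplicity.

\begin{lemma}\label{lem:count}
Let $K$ and $L$ be subgroups of a group $G$, and let $p\in G$. Suppose that $L\cong\Alt(m)$ with $m\geq5$, that $L$ commutes with $pLp^{-1}$, and that $L\not\leq K$. Then the set $Y:=\{a\in L:apa^{-1}\in K\}$ satisfies $|Y|\leq\sqrt{2/m}\,|L|$.
\end{lemma}

\begin{proof}
For $a,b\in Y$, the group $K$ contains
\begin{equation}\label{eq:quot}
(apa^{-1})(bpb^{-1})^{-1}=ab^{-1}\cdot p(a^{-1}b)p^{-1}.
\end{equation}

Case 1: $K\cap L\neq\{e\}$. The element \eqref{eq:quot} normalizes $K$, and acts on $L$ by conjugation in the same way as $ab^{-1}$. So $ab^{-1}$ normalizes $K\cap L$, and $Y$ lies in a single coset of the normalizer of $K\cap L$ in $L$. This normalizer is a proper subgroup, since $L$ is simple. Hence $|Y|\leq|L|/m$.

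Case 2: $K\cap L=\{e\}$. Fix $t\in L$ and consider the pairs $(a,b)\in Y^2$ with $a^{-1}b=t$. The corresponding elements \eqref{eq:quot} lie in $K$ and in the coset $Lptp^{-1}$, so they all coincide. Hence $ab^{-1}=at^{-1}a^{-1}$ is the same for all these pairs, and $a$ ranges within a single coset of the centralizer $Z_L(t)$. As $Z_L(t)\neq L$ for $t\neq e$, we obtain
\[
|Y|^2\leq\sum_{t\in L}|Z_L(t)|\leq|L|+\frac{|L|^2}{m}\leq\frac{2|L|^2}{m}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:conf}
Let $\sA\leq H\leq\Homeo(X)$ and let $K$ be a confined subgroup of $H$. Then $\sA_{X\setminus Q}\leq K$ for some finite set $Q\subset X$.
\end{proposition}

\begin{proof}
Let $p_1,\dots,p_n$ be as in the definition of a confined subgroup. Each $p_i$ moves infinitely many points, so there are pairwise disjoint non-empty open sets $W_1,\dots,W_n$ with $p_iW_i\cap W_i=\emptyset$. Put $d:=2n^2$. By minimality, there are non-empty clopen sets $U_i$ such that $W_i$ contains $d$ pairwise disjoint $\G$-translates of $U_i$, one of which is $U_i$ itself.

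We claim that $K$ contains one of the groups $\sA_{U_i}$. Otherwise, choose for each $i$ a $3$-cycle $c_i\notin K$ supported in $U_i$. The $d$ translates of its $3$-multisection form a $3d$-multisection, so $c_i$ lies in a subgroup $L_i\cong\Alt(3d)$ of $\sA$ supported in $W_i$. By disjointness of supports, $L_i$ commutes with $p_iL_ip_i^{-1}$ and with $L_j$ for $j\neq i$.

Choose $a_i\in L_i$ independently and uniformly at random, and let $g:=a_1\cdots a_n$. Fix $i$ and condition on the $a_j$ with $j\neq i$. Their product $h$ centralizes $L_i$, so $L_i\not\leq h^{-1}Kh$. Since $g=ha_i$, we have $gp_ig^{-1}\in K$ if and only if $a_ip_ia_i^{-1}\in h^{-1}Kh$. By Lemma \ref{lem:count}, this event has probability at most $\sqrt{2/(3d)}<1/n$. So there is a $g$ for which none of these $n$ events occurs, contrary to the choice of the $p_i$. This proves the claim.

The claim applies, with the same $p_i$ and $U_i$, to each conjugate $gKg^{-1}$ with $g\in\sA$. Therefore,
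\begin{equation}\label{eq:one}
\text{for every $g\in\sA$ there is $i$ such that $\sA_{g^{-1}U_i}\leq K$.}
\end{equation}

Call a three-point subset of $X$ \emph{bad} if it has no open neighborhood $W$ with $\sA_W\leq K$. There cannot be $n$ pairwise disjoint bad sets $T_1,\dots,T_n$: Lemma \ref{lem:basic}(c) would give $g\in\sA$ with $T_i\subset g^{-1}U_i$ for all $i$, contradicting \eqref{eq:one}. Let $Q$ be the union of a maximal family of pairwise disjoint bad sets. Then $Q$ is finite and $X\setminus Q$ contains no bad set, so $\sA_{X\setminus Q}\leq K$ by Lemma \ref{lem:basic}(a).
\end{proof}

\begin{theorem}\label{thm:main}
For a minimal action $\alpha$ of a group on the Cantor set $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\sA(\alpha)$ is not amenable;
\item[(ii)] every subgroup of $\sF(\alpha)$ containing $\sA(\alpha)$ is $C^*$-simple;
\item[(iii)] some subgroup of $\sF(\alpha)$ containing $\sA(\alpha)$ is $C^*$-simple;
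\item[(iv)] every subgroup of $\Homeo(X)$ containing $\sA(\alpha)$ is $C^*$-simple.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iv)$\implies$(ii)$\implies$(iii).

(iii)$\implies$(i): If $\sA\leq H\leq\sF$, then $\sA$ is a non-trivial normal subgroup of $H$, hence confined. If $H$ is $C^*$-simple, then $\sA$ is not amenable, by Theorem \ref{thm:ken}.

(i)$\implies$(iv): Suppose that $\sA\leq H\leq\Homeo(X)$ and that $H$ is not $C^*$-simple. By Theorem \ref{thm:ken} and Proposition \ref{prop:conf}, there is a finite set $Q$ such that $\sA_{X\setminus Q}$ is amenable. Given a clopen set $V\neq X$, Lemma \ref{lem:basic}(c) provides $g\in\sA$ with $gQ\subset X\setminus V$. Then $g^{-1}\sA_Vg\leq\sA_{X\setminus Q}$, so $\sA_V$ is amenable. By Proposition \ref{prop:amen}, $\sA$ is amenable.
\end{proof}

\end{document}
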